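\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}\newcommand{\B}{\mathcal{B}}\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}\renewcommand{\L}{\mathcal{L}}\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}\newcommand{\U}{\mathcal{U}}\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}\newcommand{\Y}{\mathcal{Y}}\newcommand{\Z}{\mathcal{Z}}
\newcommand{\w}{\boldsymbol{\omega}}
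\newcommand{\oA}{\overline{\A}}\newcommand{\oX}{\overline{\X}}
\newcommand{\Db}{\mathsf{D^b}}\newcommand{\Kb}{\mathsf{K^b}}\newcommand{\ds}{\mathsf{D_{sg}}}
\newcommand{\md}{\operatorname{\mathsf{mod}}}
\newcommand{\smod}{\operatorname{\underline{\mathsf{mod}}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\End}{\operatorname{End}}\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}\newcommand{\Cok}{\operatorname{Cok}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pd}{\operatorname{\mathsf{pd}}}
\newcommand{\xto}{\xrightarrow}

\begin{document}
\title[Singularity categories of functor categories]{Singularity categories of functor categories via stabilization}
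\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the singularity category of the functor category of any left triangulated category is the stable category of finitely presented functors on its stabilization.
In particular, for an arbitrary module $T$ over a finite dimensional algebra $\Lambda$, the singularity category of $(\md\Lambda)/[T]$ is $\smod\ds(\End_\Lambda T)$.
We deduce necessary and sufficient conditions for an inclusion of ideal quotients to induce a singular equivalence.
They contain the theorems of Ogawa and of Matsui--Takahashi, and they require neither vanishing of $\Ext$ nor Gorenstein projectivity.
\end{abstract}
\maketitle

\section{Introduction}

For an additive category $\A$ with weak kernels, the finitely presented contravariant functors from $\A$ to abelian groups form an abelian category $\md\A$ with enough projectives. Writing $\proj\A$ for the projective functors, one calls
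$$\ds(\A):=\Db(\md\A)/\Kb(\proj\A)$$
the \emph{singularity category of $\A$} \cite{MT}. When $\A$ consists of the finitely generated projective modules over a Noetherian ring $\Lambda$, this is the category $\ds(\Lambda)$ of Buchweitz \cite{Buc} and Orlov \cite{Orl}. A triangle equivalence between singularity categories is a \emph{singular equivalence}.

Two theorems on the singularity categories of ideal quotients are our starting point. Matsui and Takahashi \cite[Thm.~5.4]{MT} considered a quasi-resolving subcategory $\A$ whose $n$-th syzygies form a category $\X$ of Gorenstein projective objects closed under cosyzygies. They showed that the stable categories satisfy $\ds(\underline{\A})\simeq\ds(\underline{\X})\simeq\smod\underline{\X}$. Ogawa \cite{Oga} extended the first of these equivalences to the following setting. Here a morphism $f$ is an \emph{$\w$-epimorphism} if $\Hom(W,f)$ is onto for all $W\in\w$, and $\widehat{\w}$ is the class of objects with a finite resolution by objects of $\w$.

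\begin{condition}\label{cond:AB}
Fix an abelian category $\C$ and subcategories $\A\supseteq\X\supseteq\w$, with $\w$ contravariantly finite in $\A$. Put $\oA:=\A/[\w]$ and $\oX:=\X/[\w]$. Ogawa's conditions are:
\begin{enumerate}
\item[(AB1)] $\A$ contains the kernel of each $\w$-epimorphism between its objects.
\item[(AB2)] $\Ext^{>0}_\C(\X,\w)=0$.
\item[(AB3)] Each object of $\A$ has a right $\X$-approximation with kernel in $\widehat{\w}$.
\end{enumerate}
\end{condition}

His main theorem \cite[Thm.~3.1]{Oga} says that if $\C$ has enough projectives and (AB1)--(AB3) hold, then restriction of functors gives $\ds(\oA)\simeq\ds(\oX)$. This leaves two questions: what is the category $\ds(\oA)$, and when exactly does $\oX\hookrightarrow\oA$ induce a singular equivalence?

Under (AB1) alone, $\oA$ is a left triangulated category \cite{BM}. Any left triangulated category $\L$ has a \emph{stabilization} $s:\L\to\S(\L)$, a triangulated category obtained by inverting the loop functor $\Omega$. Our first result answers the first question.

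\begin{mainthm}[Theorem \ref{thm:stab}]\label{A}
For every left triangulated category $\L$, the functor $s$ induces a triangle equivalence
$$\ds(\L)\xto{\sim}\smod\S(\L).$$
\end{mainthm}

For the second question we use the following notions.

\begin{definition}
A morphism $f$ \emph{splits} if $f=fgf$ for some $g$. An object $Z$ of a triangulated category is \emph{semisimple} if every morphism starting at $Z$ splits. An additive category is \emph{semisimple} if each of its morphisms is a split epimorphism followed by a split monomorphism.
\end{definition}

\begin{condition}\label{cond:new}
In the setting of Condition \ref{cond:AB}, we consider two substitutes for the pair (AB2), (AB3):
\begin{enumerate}
\item[(P)] Each $M\in\A$ has a right $\X$-approximation $f_M:X_M\to M$ whose kernel $Y_M$ satisfies $\oA(\X,Y_M)=0$.
\item[(K)] $\X$ contains the kernel of each $\w$-epimorphism between its objects.
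\end{enumerate}
\end{condition}

We can now state the main result. The symbol $\natural$ denotes idempotent completion.

\begin{mainthm}[Theorems \ref{thm:P} and \ref{thm:K}]\label{B}
Assume \textup{(AB1)} and put $\S:=\S(\oA)$.
\begin{enumerate}
\item[\textup{(a)}] Assume \textup{(P)}. The shifts of the objects $sY_M$ form a triangulated subcategory $\U$ of $\S$, and
$$\ds(\oX)\simeq\smod(\S/\U).$$
The restriction functor $\ds(\oA)\to\ds(\oX)$ is an equivalence if and only if every $sY_M$ is a semisimple object of $\S$.
\item[\textup{(b)}] Assume \textup{(K)}. The inclusion induces a fully faithful triangle functor $\ds(\oX)\to\ds(\oA)$. It is an equivalence if and only if the ideal quotient $\S^\natural/[\S(\oX)]$ is semisimple. This holds whenever each $M\in\A$ has $\Omega^nM\in\X$ for some $n\geq0$.
\end{enumerate}
\end{mainthm}

Conditions (AB2) and (AB3) force (P) and $sY_M=0$ (Lemma \ref{lem:AB}), so Ogawa's theorem is a special case of (a). Examples \ref{ex:Fac} and \ref{ex:rad} give equivalences for which (AB2), respectively (AB3), fails. Part (b) removes the Gorenstein projectivity, the closure under cosyzygies and the uniform bound $n$ from the singular equivalence of Matsui and Takahashi. It does not even require $\X$ to be contravariantly finite. A criterion for arbitrary contravariantly finite $\X$ is given in Proposition \ref{prop:general}. All these criteria concern the canonical functors, rather than abstract equivalences.

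When $\A$ is abelian the stabilization can be identified, and we obtain the following.

\begin{maincor}[Corollary \ref{cor:abelian}]\label{C}
Let $\w$ be any contravariantly finite subcategory of an abelian category $\A$. Then
$$\ds(\A/[\w])\simeq\smod\ds(\w).$$
If $\A$ has enough projectives and $\w$ is cotilting, then $\ds({}^\perp\w/[\w])$ has the same description.
\end{maincor}

\begin{example}\label{ex:intro}
\begin{enumerate}
\item[(a)] Every Noetherian ring $\Lambda$ satisfies $\ds(\smod\Lambda)\simeq\smod\ds(\Lambda)$. Hence singularly equivalent rings have singularly equivalent stable module categories.
\item[(b)] Let $T$ be a cotilting module over a finite dimensional algebra $\Lambda$. Then $(\md\Lambda)/[T]$ and ${}^\perp T/[T]$ have singularity category $\smod\ds(\Lambda)$, independently of $T$.
\item[(c)] Let $R$ be a Cohen--Macaulay local ring with a canonical module $\omega_R$. Then each of
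$$(\md R)/[\omega_R],\quad(\CM R)/[\omega_R],\quad(\md R)/[R],\quad(\CM R)/[R]$$
has singularity category $\smod\ds(R)$. The first two were compared in \cite{Oga}, and the last two were compared in \cite{MT} for Gorenstein $R$.
\end{enumerate}
\end{example}

In Section \ref{sec:4} we use the necessity statements of Theorem \ref{B} to prove converse results for cotilting modules and for resolving subcategories over Gorenstein rings.

Our proofs build on several earlier ideas. The projective resolution in Lemma \ref{lem:syz} goes back to Auslander and Reiten \cite{AR74}, and it is central in \cite{MT} and \cite{Oga}. The relation between third syzygies and the shift of a triangulated category is due to Freyd and Heller \cite{Fre,Hel}. Singularity categories were described as stabilizations in \cite{KV,Bel}, and this has been used to construct singular equivalences of rings \cite{Che18,Kal}; see the survey \cite{Che25}. Closest in method to Theorem \ref{A} is the work of Chen and Wang \cite{CW}. They realize the singularity category of an artinian ring as a stable module category by inverting an endofunctor of the module category.

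\subsection*{Notation and convention}
Categories are additive and skeletally small, and functors are additive. Subcategories are full and closed under isomorphisms and finite direct sums. We write $[\X]$ for the ideal of morphisms factoring through $\X$, and $\add\X$ for the closure under finite sums and summands. In an abelian category, ${}^\perp\X$ consists of the objects $M$ with $\Ext^{>0}(M,\X)=0$. The Yoneda embedding is $h:\K\to\md\K$. The quotient of $\md\K$ by the projectives is $\smod\K$, and its morphism groups are written $\sHom$. Modules over rings are finitely generated right modules, and $D$ is the duality over the base field.

\section{The singularity category of a left triangulated category}

In this section $\L$ is a left triangulated category in the sense of \cite{BM}, with loop functor $\Omega$. Thus every morphism $v$ lies in a triangle
\begin{equation}\label{eq:tri}
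\Omega Z\xto{w}X\xto{u}Y\xto{v}Z,
\end{equation}
and the rotation $(-\Omega v,w,u)$ is again a triangle. A commutative square $(y,z)$ between the last morphisms of two triangles extends to a morphism of triangles $(\Omega z,x,y,z)$. The functor $h$ sends triangles to exact sequences, so $\L$ has weak kernels.

We recall the stabilization $\S=\S(\L)$ from \cite{Hel,KV,Bel}; see \cite[\S\S2--3]{Che25} for details. Its objects are the pairs $(X,m)$ with $X\in\L$ and $m\in\mathbb{Z}$, and
$$\S((X,m),(Y,l))=\varinjlim_n\L(\Omega^{n-m}X,\Omega^{n-l}Y).$$
It is a triangulated category, and $s:X\mapsto(X,0)$ is a triangle functor. As loop functor of $\S$ we use $\Omega(X,m):=(\Omega X,m)$, which is isomorphic to $[-1]$ and satisfies $s\Omega=\Omega s$. Any finite diagram in $\S$ becomes isomorphic to the image of a diagram in $\L$ after a high power of $\Omega$ is applied.

A functor $\Phi:\K\to\K'$ between categories with weak kernels extends to a right exact functor $\Phi_!:\md\K\to\md\K'$ with $\Phi_!\Cok h(f)=\Cok h(\Phi f)$. This extension preserves projectives. If $\Phi$ preserves weak kernels, then $\Phi_!$ preserves resolutions by representable functors and is therefore exact. This applies to triangle functors, and by rotation to $\Omega$. We put
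$$\pi:=s_!:\md\L\to\md\S,\qquad\Theta:=\Omega_!.$$
We use $\Theta$ both on $\md\L$ and on $\md\S$, where it is an autoequivalence, and we identify $\pi\Theta$ with $\Theta\pi$.

For a triangulated category $\T$, the abelian category $\md\T$ is Frobenius, each of its objects has the form $\Im h(f)$, and $h$ is the universal cohomological functor on $\T$ \cite{Fre}, \cite[Ch.~5]{Nee}. In particular $\ds(\T)=\smod\T$. The goal of this section is the following.

\begin{theorem}\label{thm:stab}
The functor $\pi$ induces a triangle equivalence $\ds(\L)\xto{\sim}\ds(\S)=\smod\S$. For a triangle functor $\Phi:\L\to\L'$, these equivalences identify the functors induced by $\Phi_!$ and $\S(\Phi)_!$.
\end{theorem}

We shall use the theorem of Keller and Vossieck \cite{KV} (see also \cite{Bel} and \cite[\S4]{Che25}): an abelian category $\B$ with enough projectives satisfies $\S(\underline{\B})\simeq\Db(\B)/\Kb(\text{projectives})$. For $\B=\md\K$ it has the following concrete form. Every object of $\ds(\K)$ is, for each large $m$, isomorphic to $F[m]$ for some $F\in\md\K$. Moreover, choose projective resolutions of $F,F'\in\md\K$, with syzygies $F_m,F'_m$ and canonical isomorphisms $t_m:F\to F_m[m]$ and $t'_m:F'\to F'_m[m]$ in $\ds(\K)$. Then there is a bijection
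\begin{equation}\label{eq:KV}
\varinjlim_m\sHom(F_m,F'_m)\xto{\sim}\Hom_{\ds(\K)}(F,F'),\qquad a\mapsto(t'_m)^{-1}\circ a[m]\circ t_m,
\end{equation}
where the transition maps are given by lifting along the resolutions.

\begin{lemma}\label{lem:split}
A morphism $f$ of $\L$ splits if and only if $\Cok h(f)$ is projective. In a triangulated category this is also equivalent to the projectivity of $\Im h(f)$, and one morphism of a triangle splits if and only if all do.
\end{lemma}
\begin{proof}
If $f=fgf$, then $\Im h(f)$ is the image of the idempotent $h(fg)$, so the cokernel is projective. Conversely, let the cokernel be projective. Then the inclusion of $\Im h(f)$ has a retraction, so $\Im h(f)$ is projective and the surjection onto it has a section. The composite of the retraction and the section gives $g$. The remaining claims hold because projectives and injectives coincide in the triangulated case.
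\end{proof}

The next lemma computes the transition maps of (\ref{eq:KV}) at all stages of one fixed resolution.

\begin{lemma}\label{lem:syz}
Given a triangle \textup{(\ref{eq:tri})}, put $F:=\Cok h(v)$.
\begin{enumerate}
\item[\textup{(a)}] Applying $h$ to
$$\cdots\xto{\Omega w}\Omega X\xto{\Omega u}\Omega Y\xto{\Omega v}\Omega Z\xto{w}X\xto{u}Y\xto{v}Z$$
gives a projective resolution of $F$ whose $3n$-th syzygy is $\Theta^nF$. In particular, $\pd F\leq3n$ if and only if $\Omega^nv$ splits.
\item[\textup{(b)}] Let $F'$ and its resolution come from a second triangle $(w',u',v')$. For every $n\geq0$, the transition map
$$\sHom(\Theta^nF,\Theta^nF')\to\sHom(\Theta^{n+1}F,\Theta^{n+1}F')$$
of \textup{(\ref{eq:KV})} is $a\mapsto\Theta a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Up to signs, any three consecutive morphisms form a triangle, so the sequence becomes exact under $h$. Its $3n$-th syzygy is $\Cok h(\Omega^nv)=\Theta^nF$. Now apply Lemma \ref{lem:split}.

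(b) Lift $a:\Theta^nF\to\Theta^nF'$ to a pair $(y,z)$ with $z\circ\Omega^nv=\Omega^nv'\circ y$. Rotating $3n$ times gives the triangle $(-1)^n(\Omega^nw,\Omega^nu,\Omega^nv)$ and its primed analogue. Extend $(y,z)$ to a morphism $(\Omega z,x,y,z)$ between them. Both triangles carry the same signs, so $(\dots,\Omega x,\Omega y,\Omega z,x,y,z)$ yields a chain map between the truncated resolutions which lifts $a$. On third syzygies it is the morphism induced by $(\Omega y,\Omega z)$, and this is $\Theta a$.
\end{proof}

\begin{lemma}\label{lem:colim}
\begin{enumerate}
\item[\textup{(a)}] For each $G\in\md\S$ there are $n\geq0$ and $F\in\md\L$ with $\Theta^nG\cong\pi F$.
\item[\textup{(b)}] For $F,F'\in\md\L$, the assignment $a\mapsto\Theta^{-n}\pi a$ is a bijection
$$\varinjlim_n\sHom(\Theta^nF,\Theta^nF')\xto{\sim}\sHom(\pi F,\pi F'),$$
where the colimit is taken along $\Theta$.
\end{enumerate}
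\end{lemma}
\begin{proof}
(a) Write $G=\Cok h(g)$. Some $\Omega^ng$ is isomorphic to a morphism $sf$, and we take $F=\Cok h(f)$.

(b) We first prove the claim with $\Hom$ in place of $\sHom$. If $F$ and $F'$ are representable, it is the definition of morphisms in $\S$. For representable $F$ both sides are exact in $F'$, so a presentation of $F'$ gives the claim for all $F'$. For fixed $F'$ both sides are left exact in $F$, so a presentation of $F$ gives it in general.

Now choose an epimorphism $P\to F'$ with $P$ projective. Then $\Theta^nP\to\Theta^nF'$ and $\pi P\to\pi F'$ are epimorphisms from projectives as well. The map in (b) is therefore obtained by passing to cokernels from the bijections just proved for $(F,P)$ and $(F,F')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Since $\pi$ is exact and preserves projectives, it induces a triangle functor $\ds(\L)\to\ds(\S)$. Let $F,F'\in\md\L$ and resolve them as in Lemma \ref{lem:syz}. The functor $\pi$ takes these resolutions to the ones attached to the image triangles in $\S$, and it respects the morphisms $t_{3n}$ and $t'_{3n}$. Thus (\ref{eq:KV}) gives a commutative square
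$$\xymatrix{
\varinjlim_n\sHom(\Theta^nF,\Theta^nF')\ar[r]^-{\sim}\ar[d]_\pi&\Hom_{\ds(\L)}(F,F')\ar[d]^\pi\\
\varinjlim_n\sHom(\Theta^n\pi F,\Theta^n\pi F')\ar[r]^-{\sim}&\Hom_{\ds(\S)}(\pi F,\pi F').
}$$
By Lemma \ref{lem:syz}(b), applied to $\L$ and to $\S$, both colimits are taken along $\Theta$. The lower transition maps are bijective, so the lower colimit is $\sHom(\pi F,\pi F')$ and the left arrow is the bijection of Lemma \ref{lem:colim}(b). Hence the right arrow is bijective. Any two objects of $\ds(\L)$ have the form $F[m]$ and $F'[m]$ with a common $m$, so the functor is fully faithful.

Let $G\in\md\S$. Lemmas \ref{lem:syz}(a) and \ref{lem:colim}(a) give $G\cong(\Theta^nG)[3n]\cong(\pi F)[3n]$ in $\ds(\S)$, which proves density. The last assertion follows from $s\Phi=\S(\Phi)s$.
\end{proof}

Combining the theorem with Lemma \ref{lem:split}, we get:

\begin{corollary}\label{cor:zero}
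One has $\ds(\L)=0$ if and only if every morphism of $\S(\L)$ splits.
\end{corollary}

\section{Necessary and sufficient conditions for singular equivalence}

\emph{Throughout this section we work in the setting of Condition \ref{cond:AB} and assume \textup{(AB1)}.} By \cite{BM}, the category $\oA$ is left triangulated. The object $\Omega M$ is the kernel of a right $\w$-approximation of $M$. Up to isomorphism, the triangles are the sequences $\Omega L\to\Ker f\to M\xto{f}L$ attached to $\w$-epimorphisms $f$. We write $\S:=\S(\oA)$.

\subsection{Singular equivalences from approximations}
If $\X$ is contravariantly finite in $\A$, then so is $\oX$ in $\oA$. In this case $\oX$ has weak kernels, and the restriction $Q:\md\oA\to\md\oX$ is a \emph{Serre quotient functor}: it is exact and induces $(\md\oA)/\Ker Q\simeq\md\oX$ (see \cite[\S2]{Oga}). We prove the following.

\begin{theorem}\label{thm:P}
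Assume \textup{(P)}, and let $\U\subseteq\S$ consist of the objects isomorphic to shifts of the $sY_M$. Then $\U$ is a triangulated subcategory and $\ds(\oX)\simeq\smod(\S/\U)$. Moreover, $Q$ induces a triangle functor $\ds(\oA)\to\ds(\oX)$, and the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] This functor is an equivalence.
\item[\textup{(ii)}] $sY_M$ is a semisimple object of $\S$ for every $M\in\A$.
\end{enumerate}
\end{theorem}

The first ingredient is the argument of Chen \cite{Che10} and Ogawa \cite[Thm.~2.2]{Oga}, in the form that we need.

\begin{lemma}\label{lem:Serre}
Let $\K,\K'$ have weak kernels, and let $E:\md\K\to\md\K'$ be a Serre quotient functor sending projectives to objects of finite projective dimension. Then $E$ induces a triangle equivalence $\ds(\K)/\thick(\Ker E)\simeq\ds(\K')$. In particular, $\ds(\K)\to\ds(\K')$ is an equivalence if and only if all objects of $\Ker E$ have finite projective dimension.
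\end{lemma}
\begin{proof}
By \cite[Thm.~3.2]{Miy}, $E$ induces $\Db(\md\K)/\thick(\Ker E)\simeq\Db(\md\K')$. Since $E$ is exact and dense, each projective of $\md\K'$ is a quotient, and hence a summand, of $EP$ for some projective $P$. So $E(\proj\K)$ generates $\Kb(\proj\K')$ as a thick subcategory. Both categories in the statement are therefore the quotient of $\Db(\md\K)$ by $\thick(\Ker E\cup\proj\K)$.
\end{proof}

This already gives a criterion which does not use (P).

\begin{proposition}\label{prop:general}
Let $\X$ be contravariantly finite in $\A$. Then $Q$ induces a triangle equivalence $\ds(\oA)\to\ds(\oX)$ if and only if both of the following hold:
\begin{enumerate}
\item[\textup{(a)}] $\oA(-,M)|_{\oX}$ has finite projective dimension for each $M\in\A$.
\item[\textup{(b)}] For each $\oX$-epimorphism $f$ of $\oA$, some $\Omega^nf$ splits.
\end{enumerate}
\end{proposition}
\begin{proof}
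Condition (a) says exactly that $Q$ descends to the singularity categories. The objects of $\Ker Q$ are the cokernels of $h(f)$ for $\oX$-epimorphisms $f$. Apply Lemmas \ref{lem:Serre} and \ref{lem:syz}(a).
\end{proof}

The second ingredient concerns a triangulated subcategory $\U$ of a triangulated category $\T$, with Verdier quotient $q:\T\to\T/\U$. Recall that $qc=0$ if and only if $c\in[\U]$ \cite[Lem.~2.1.26]{Nee}. As $q_!$ is exact, this gives
\begin{equation}\label{eq:ker}
\Ker q_!=\{\Im h(c)\mid c\in[\U]\}.
\end{equation}

\begin{lemma}\label{lem:Verdier}
\begin{enumerate}
\item[\textup{(a)}] $q_!:\md\T\to\md(\T/\U)$ is a Serre quotient functor.
\item[\textup{(b)}] All objects of $\Ker q_!$ are projective if and only if all objects of $\U$ are semisimple in $\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is known (see \cite{Kra}), and we recall the reason. By (\ref{eq:ker}), an exact functor on $\md\T$ kills $\Ker q_!$ if and only if it kills $h\U$. Thus $\T\to(\md\T)/\Ker q_!$ and $\T\to\md(\T/\U)$ are both universal among cohomological functors vanishing on $\U$.

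(b) Necessity follows from (\ref{eq:ker}) and Lemma \ref{lem:split}. For sufficiency, consider $A\xto{a}U\xto{b}B$ with $U\in\U$. The morphism from $U$ to the cone of $a$ splits, so $a=aga$ for some $g$ by Lemma \ref{lem:split}. Then $\Im h(ba)=\Im h(bag)$. This is projective because $bag$ starts at $U$.
\end{proof}

\begin{lemma}\label{lem:Y}
Assume \textup{(P)} and put $\Y:=\{Y\in\oA\mid\oA(\X,Y)=0\}$.
\begin{enumerate}
\item[\textup{(a)}] $Qh(f_M)$ is invertible for each $M$. In particular, $Q$ preserves projectives.
\item[\textup{(b)}] $\Omega M\cong Y_M$ for each $M\in\Y$. In particular, $\Omega\Y\subseteq\Y$.
\item[\textup{(c)}] $\U$ consists of the objects isomorphic to shifts of objects of $s\Y$, and it is a triangulated subcategory of $\S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $f_M$ is an $\w$-epimorphism, there is a triangle
\begin{equation}\label{eq:approx}
\Omega M\to Y_M\to X_M\xto{f_M}M.
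\end{equation}
The map $Qh(f_M)$ is onto and $QhY_M=0$, which proves (a).

If $M\in\Y$, then (a) gives $\oA(X_M,X_M)\cong\oA(X_M,M)=0$. So $X_M$ and $\Omega X_M$ vanish in $\oA$, and the exact sequence $h\Omega X_M\to h\Omega M\to hY_M\to hX_M$ proves (b).

The first claim of (c) follows from (b). Since $\Omega\Y\subseteq\Y$, any morphism of $\U$ is, up to shift and isomorphism, of the form $sv$ with $v:Y\to Y'$ in $\Y$. In a triangle $\Omega Y'\to N\to Y\xto{v}Y'$ both neighbours of $N$ lie in $\Y$, so $N\in\Y$. Hence $\U$ is closed under cones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
By Lemma \ref{lem:Y}, $\U$ is triangulated and Lemma \ref{lem:Serre} applies to $Q$. Let $q:\S\to\S/\U$ be the quotient functor. We claim that
\begin{equation}\label{eq:thick}
\thick(\pi\Ker Q)=\thick(\Ker q_!)\quad\text{in }\smod\S.
\end{equation}

Let $F\in\Ker Q$ and take an epimorphism $hM\to F$. Since $F(X_M)=0$, it factors through $\Cok h(f_M)$. By (\ref{eq:approx}) the morphism $qsf_M$ is invertible, so $q_!\pi F=0$.

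Conversely, let $G\in\Ker q_!$. By (\ref{eq:ker}), $G$ is the image under $h$ of a composite $A\to U\to B$ with $U\in\U$. For large $n$, the functor $\Omega^n$ takes this diagram to one isomorphic to the image under $s$ of some $M\xto{a}Y\xto{b}N$ with $Y\in\Y$. The functor $F:=\Im h(ba)$ is a subquotient of $hY$, so $F\in\Ker Q$. Since $\pi F\cong\Theta^nG$, we have $G\cong(\pi F)[3n]$ in $\smod\S$. This proves (\ref{eq:thick}).

Now Theorem \ref{thm:stab} and Lemma \ref{lem:Serre}, applied to $Q$ and to $q_!$, give
$$\ds(\oX)\simeq\frac{\ds(\oA)}{\thick(\Ker Q)}\simeq\frac{\smod\S}{\thick(\Ker q_!)}\simeq\smod(\S/\U).$$
They also show that (i) holds if and only if $\Ker q_!$ vanishes in $\smod\S$. By Lemma \ref{lem:Verdier}(b), this is equivalent to (ii).
\end{proof}

Ogawa's theorem follows from Theorem \ref{thm:P} and the next observation.

\begin{lemma}\label{lem:AB}
Conditions \textup{(AB2)} and \textup{(AB3)} imply \textup{(P)}, with $sY_M=0$ for all $M$.
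\end{lemma}
\begin{proof}
Dimension shifting in (AB2) gives $\Ext^{>0}_\C(\X,\widehat{\w})=0$. Let $Y\in\A\cap\widehat{\w}$, and let $0\to Y'\to W\to Y\to0$ be the first step of a finite $\w$-resolution. As $\Ext^1_\C(\X,Y')=0$, every morphism from $\X$ to $Y$ factors through $W$. Hence $\oA(\X,Y)=0$, $Y'\in\A$ and $\Omega Y\cong Y'$. By induction on the length of the resolution, some $\Omega^nY$ vanishes in $\oA$. Apply this to the kernels provided by (AB3).
\end{proof}

\subsection{Singular equivalences from subcategories closed under kernels}
Under (K), the category $\oX$ is left triangulated and the inclusion $i:\oX\to\oA$ is a fully faithful triangle functor. So we may regard $\S(\oX)$ as a triangulated subcategory of $\S$.

\begin{theorem}\label{thm:K}
Assume \textup{(K)}. Then $i_!$ induces a fully faithful triangle functor $\ds(\oX)\to\ds(\oA)$. It is an equivalence if and only if $\S^\natural/[\S(\oX)]$ is semisimple. In particular, it is an equivalence if each $M\in\A$ has $\Omega^nM\in\X$ for some $n\geq0$.
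\end{theorem}

We first treat an arbitrary triangulated subcategory $\V$ of a triangulated category $\T$. Let $j:\V\to\T$ be the inclusion and $q:\T\to\T/\V$ the Verdier quotient.

\begin{lemma}\label{lem:ideal}
Suppose that every morphism of $\T/[\V]$ splits.
\begin{enumerate}
\item[\textup{(a)}] The canonical functor $\T/[\V]\to\T/\V$ is an equivalence.
\item[\textup{(b)}] Every object of $\Ker q_!$ lies in the essential image of $j_!$.
\item[\textup{(c)}] If $Z\in\T$ has a local endomorphism ring and $Z\notin\add\V$, then $Z$ is semisimple in $\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The functor is faithful and is the identity on objects. If the cone of $f$ lies in $\V$, faithfulness shows that $f$ is both monic and epic in $\T/[\V]$. As it splits there, it is invertible there. So every fraction comes from $\T/[\V]$, and the functor is full.

(b) Consider $A\xto{a}V\xto{b}B$ with $V\in\V$, and let $f$ be the morphism from $B$ to the cone of $b$. By (a) there is $g$ with $d:=1-gf\in[\V]$, and clearly $db=b$. Dually, there is an endomorphism $e\in[\V]$ of $A$ with $ae=a$. Factor $e$ as $A\to V_1\xto{e'}A$ and $d$ as $B\xto{d'}V_2\to B$, with $V_1,V_2\in\V$. Then $\Im h(bae')=\Im h(ba)$, and $h(d')$ is injective on this subfunctor of $hB$. Hence $\Im h(ba)\cong\Im h(d'bae')$, where $d'bae'$ is a morphism of $\V$. We conclude by (\ref{eq:ker}) and the exactness of $j_!$.

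(c) Let $a:Z\to V$ with $V\in\V$, and choose $e\in[\V]$ with $ae=a$ as above. Since $Z\notin\add\V$, the element $e$ is not a unit. So $1-e$ is a unit and $a=0$. Now any $f:Z\to B$ admits $g$ with $f-fgf\in[\V]$, and this forces $f=fgf$.
\end{proof}

\begin{proposition}\label{prop:sub}
The triangle functor $\smod\V\to\smod\T$ induced by $j_!$ is fully faithful. It is dense if and only if $\T^\natural/[\V]$ is semisimple.
\end{proposition}
\begin{proof}
The functor $j_!$ is fully faithful because $j$ is. It also preserves epimorphisms from projectives, so it remains fully faithful on the stable categories. Its essential image $\mathcal D\subseteq\smod\T$ is thus a triangulated subcategory. The category $\T^\natural$ is triangulated \cite{BS} and $\md\T^\natural=\md\T$, so we may assume that $\T=\T^\natural$.

Suppose that $\T/[\V]$ is semisimple, so that Lemma \ref{lem:ideal} applies. Let $G=\Im h(f)$ with $f:A\to B$. Write $qf$ as a split epimorphism $qA\to qZ$ followed by a split monomorphism. Lift a section of this epimorphism to a morphism $Z\to A$ of $\T$. The composite $hZ\to hA\to G$ becomes invertible under $q_!$, so its kernel and cokernel lie in $\mathcal D$ by Lemma \ref{lem:ideal}(b). Since $hZ$ is projective, it follows that $G\in\mathcal D$.

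Conversely, suppose that $\mathcal D=\smod\T$. Given $f:A\to B$, factor $h(f)$ as $hA\xto{\rho}G\xto{\iota}hB$ through its image. There are $G'\in\md\V$ and $C,C'\in\T$ with
\begin{equation}\label{eq:stableiso}
G\oplus hC\cong j_!G'\oplus hC'.
\end{equation}
Hence $1_G=\alpha+\beta$, where $\alpha$ factors through $hC'$ and $\beta$ factors through $j_!G'$. Since $hC'$ is projective and injective, $\alpha=\rho\,h(g)\,\iota$ for some $g:B\to A$. Then $h(f-fgf)=\iota\beta\rho$ factors through $j_!G'$. As $hA$ is projective, it factors through an epimorphism $hV\to j_!G'$ with $V\in\V$. So every morphism of $\T/[\V]$ splits, and $\T/[\V]\simeq\T/\V$ by Lemma \ref{lem:ideal}(a).

Finally, applying $q_!$ to (\ref{eq:stableiso}) gives $\Im h(qf)\oplus h(qC)\cong h(qC')$. Therefore $\Im h(qf)$ is represented by the cone of a split monomorphism $qC\to qC'$. Representable functors are projective and injective, so $qf$ is a split epimorphism followed by a split monomorphism.
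\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Theorem \ref{thm:stab} identifies the functor with $\smod\S(\oX)\to\smod\S$, so Proposition \ref{prop:sub} applies. The last hypothesis gives $\S(\oX)=\S$, and then $\S^\natural/[\S(\oX)]=0$.
\end{proof}

\subsection{Arbitrary objects and cotilting objects}
We next identify $\S$. The following is a variant of the descriptions of stabilizations in \cite{Bel}, and we include a direct proof.

\begin{proposition}\label{prop:omega}
Suppose that $\A$ contains the kernel of every morphism of $\w$. Then $\w$ has weak kernels, and there is a triangle equivalence $\S(\oA)\simeq\ds(\w)$.
\end{proposition}
\begin{proof}
A right $\w$-approximation of the kernel is a weak kernel in $\w$. For $M\in\A$, approximations of $M$ and $\Omega M$ give a complex $W_1\xto{d}W_0\xto{p}M$ with $\Omega^2M=\Ker d$. It yields a projective presentation of $HM:=\A(-,M)|_{\w}$. We use primes for the same data attached to $M'$.

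The functor $H:\A\to\md\w$ sends $\w$ to projectives, and it sends the kernel sequences of $\w$-epimorphisms to short exact sequences. So it induces a triangle functor $\oA\to\smod\w$, and hence a triangle functor $\S(\oA)\to\S(\smod\w)\simeq\ds(\w)$. By the construction of the stabilization, the next three observations show that the latter is dense, full and faithful, respectively.

First, if $G\in\md\w$ is presented by a morphism $v$ of $\w$, then $H(\Ker v)$ is a second syzygy of $G$.

Second, any $\varphi:HM\to HM'$ lifts to morphisms $f_i:W_i\to W'_i$ with $d'f_1=f_0d$. Then $f_1$ restricts to $g:\Omega^2M\to\Omega^2M'$, and $Hg$ is a second syzygy of $\varphi$.

Third, let $f:M\to M'$ be such that $Hf$ factors through a projective. Then $Hf=Hp'\circ\sigma$ for some $\sigma:HM\to HW'_0$. Define $f_0:W_0\to W'_0$ by $Hf_0=\sigma\circ Hp$. Yoneda's lemma gives $p'f_0=fp$ and $f_0d=0$. So $\Omega^2f$ can be computed with the lift $f_1=0$, and $\Omega^2f=0$ in $\oA$.
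\end{proof}

Following \cite{Oga}, we call $\w$ \emph{cotilting} if it satisfies three conditions: its objects have uniformly bounded injective dimension, $\w\subseteq{}^\perp\w$, and each object of ${}^\perp\w$ embeds in an object of $\w$ with cokernel in ${}^\perp\w$.

\begin{corollary}\label{cor:abelian}
If $\w$ is a contravariantly finite subcategory of an abelian category $\A$, then $\ds(\A/[\w])\simeq\smod\ds(\w)$. If $\A$ has enough projectives and $\w$ is cotilting, then also $\ds({}^\perp\w/[\w])\simeq\smod\ds(\w)$.
\end{corollary}
\begin{proof}
Condition (AB1) holds with $\C=\A$, so the first claim follows from Theorem \ref{thm:stab} and Proposition \ref{prop:omega}. In the cotilting case, $\X={}^\perp\w$ satisfies (AB2), and it satisfies (AB3) by Auslander--Buchweitz approximation \cite[Thm.~1.1]{ABu}; see \cite[Cor.~3.9]{Oga}. Apply Lemma \ref{lem:AB} and Theorem \ref{thm:P}.
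\end{proof}

Taking $\w=\proj\Lambda$ gives Example \ref{ex:intro}(a). Next let $T$ be a cotilting module over a finite dimensional algebra $\Lambda$. This means that $T$ has finite injective dimension, $\Ext^{>0}_\Lambda(T,T)=0$ and $D\Lambda\in\widehat{\add T}$. Then $\add T$ is a cotilting subcategory \cite[\S5]{AR91}, and $\End_\Lambda T$ is derived equivalent to $\Lambda$ \cite{Hap}. Thus $\ds(\add T)\simeq\ds(\Lambda)$, which gives Example \ref{ex:intro}(b).

\subsection{Quasi-resolving subcategories}
Let $\C$ have enough projectives. A subcategory is \emph{quasi-resolving} if it contains the projectives and the kernels of the epimorphisms between its objects. It is \emph{resolving} if it is also closed under extensions and summands. We underline to denote the quotient by the projectives.

\begin{corollary}\label{cor:res}
Let $\X\subseteq\A$ be quasi-resolving subcategories of $\C$. The inclusion induces a fully faithful triangle functor $\ds(\underline{\X})\to\ds(\underline{\A})$. It is an equivalence if every object of $\A$ has some syzygy in $\X$.
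\end{corollary}
\begin{proof}
Let $\w$ consist of the projectives. The $\w$-epimorphisms are the epimorphisms, so (AB1) and (K) hold. Apply Theorem \ref{thm:K}.
\end{proof}

Under the hypotheses of Matsui and Takahashi, $\X=\Omega^n\A$ is the category of Gorenstein projective objects lying in $\A$ \cite[Thm.~1.4]{MT}, which is quasi-resolving. So their equivalence is a special case.

The corollary also applies to $\CM R\subseteq\md R$ for every Cohen--Macaulay local ring $R$. If $R$ has a canonical module, then $\add\omega_R$ is cotilting, ${}^\perp\omega_R=\CM R$ and $\End_R\omega_R=R$. Together with Corollary \ref{cor:abelian}, this proves Example \ref{ex:intro}(c).

\section{Converse results and examples}\label{sec:4}

We first show that singular equivalences can detect cotilting modules. Recall that $(\X,\Z)$ is a \emph{complete hereditary cotorsion pair} in $\md\Lambda$ if each class is the $\Ext^{>0}$-orthogonal of the other, with $\Ext^{>0}_\Lambda(\X,\Z)=0$, and every module $M$ has an exact sequence $0\to Y_M\to X_M\to M\to0$ with $X_M\in\X$ and $Y_M\in\Z$.

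\begin{theorem}
Let $\Lambda$ be a finite dimensional algebra, and let $(\X,\Z)$ be a complete hereditary cotorsion pair in $\md\Lambda$ with $\X\cap\Z=\add T$. Assume that $\ds(\End_\Lambda T)$ has no nonzero semisimple object. Then the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] Restriction induces an equivalence $\ds((\md\Lambda)/[T])\to\ds(\X/[T])$.
\item[\textup{(ii)}] $T$ is a cotilting module and $\X={}^\perp T$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (ii)$\Rightarrow$(i) is \cite[Cor.~3.9]{Oga}. For the converse, put $\w=\add T$. Each $X_M\to M$ is a right $\X$-approximation. If $M\in\Z$, then $X_M\in\X\cap\Z=\w$, because $\Z$ is closed under extensions. So every morphism from $\X$ to such an $M$ lies in $[\w]$, and $\Omega M\cong Y_M\in\Z$. In particular (P) holds and $\Z\subseteq\Y$.

By (i), Theorem \ref{thm:P} and Proposition \ref{prop:omega}, we have $\U=0$. Hence for $M\in\Z$, iterating $M\mapsto Y_M$ reaches an object of $\w$. This shows that $\Z\subseteq\widehat{\w}$. It follows that $D\Lambda\in\widehat{\w}$ and that ${}^\perp T\subseteq{}^\perp\Z=\X\subseteq{}^\perp T$. It also follows that $\Lambda/\operatorname{rad}\Lambda$ has a finite resolution by objects of $\X$. Therefore $\Ext^i_\Lambda(\Lambda/\operatorname{rad}\Lambda,T)=0$ for $i\gg0$, and $T$ has finite injective dimension. Since $\Ext_\Lambda^{>0}(T,T)=0$, the module $T$ is cotilting.
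\end{proof}

Over Gorenstein rings, the sufficient condition of Corollary \ref{cor:res} is also necessary, apart from a degenerate case. We need three facts about a commutative Noetherian complete local ring $R$ with residue field $k$.
\begin{enumerate}
\item[(F1)] A nonzero direct summand of a syzygy of $k$ has the same complexity as $k$ \cite[Cor.~9]{Avr96}. In particular, if its Betti numbers are bounded, then so are those of $k$.
\item[(F2)] If $k$ has bounded Betti numbers, then $R$ is a hypersurface \cite[\S8.1]{Avr98}.
\item[(F3)] If $R$ is a hypersurface and $\Ext^i_R(M,N)=0$ for $i\gg0$, then $M$ or $N$ has finite projective dimension \cite[\S5]{AvB}.
\end{enumerate}

\begin{theorem}\label{thm:Gor}
Let $R$ be a complete Gorenstein local ring with $\ds(\smod R)\neq0$, and let $\X$ be a resolving subcategory of $\md R$. Then $\ds(\underline{\X})\to\ds(\smod R)$ is an equivalence if and only if every $R$-module has some syzygy in $\X$.
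\end{theorem}

If $k$ is algebraically closed of characteristic zero, then the hypothesis $\ds(\smod R)\neq0$ excludes only the regular rings and the singularities of type $(\mathsf A_1)$ \cite[Thms.~1.4, 1.5]{MT}.

\begin{proof}[Proof of Theorem \ref{thm:Gor}]
Sufficiency is Corollary \ref{cor:res}. Suppose that the functor is an equivalence, but that some module $M$ has no syzygy in $\X$. The category $\S=\ds(R)\simeq\underline{\CM}R$ is Krull--Schmidt. If $sM$ belonged to $\add\S(\underline{\X})$, then some $\Omega^nM$ would be a summand of an object of $\X$ in $\smod R$, and so would lie in $\X$. Hence $sM$ has an indecomposable summand outside $\add\S(\underline{\X})$. By Theorem \ref{thm:K} and Lemma \ref{lem:ideal}(c), we obtain a nonfree indecomposable $Y\in\CM R$ which is semisimple in $\S$.

The minimal syzygies $\Omega^iY$ are again nonfree, indecomposable and semisimple in $\S$. So every nonzero morphism of $\S$ starting at one of them is a split monomorphism. For $i>0$ and any module $N$, we have
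\begin{equation}\label{eq:ext}
\S(\Omega^iY,N)\cong\Ext^i_R(Y,N)
\end{equation}
by \cite{Buc}. This group is nonzero for $N=k$, so each $\Omega^iY$ with $i>0$ is a summand of $k$ in $\S$. These modules therefore fall into finitely many isomorphism classes, and $Y$ has bounded Betti numbers. Moreover, for $d=\dim R$, the module $\Omega^{d+1}Y$ is a summand of $\Omega^dk$ in $\underline{\CM}R$, and hence in $\md R$. By (F1) and (F2), $R$ is a hypersurface.

By (F3) and (\ref{eq:ext}), each indecomposable object of $\S$ now receives a nonzero morphism from some $\Omega^iY$, and so is isomorphic to it. Thus every nonzero morphism between indecomposable objects is invertible, and all morphisms of $\S$ split. Corollary \ref{cor:zero} gives $\ds(\smod R)=0$, a contradiction.
\end{proof}

The next two examples lie outside the scope of Condition \ref{cond:AB}. In both, $\Lambda$ is a finite dimensional algebra over a field $k$ and $\A=\md\Lambda$.

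\begin{example}\label{ex:Fac}
Let $T$ be any module. Take $\w=\add T$, and let $\X=\Fac T$ consist of the quotients of objects of $\w$. The inclusion of the trace of $T$ in $M$ is a right $\X$-approximation, so (P) holds with $Y_M=0$. Hence
$$\ds((\Fac T)/[T])\simeq\ds((\md\Lambda)/[T])\simeq\smod\ds(\End_\Lambda T).$$
Condition (AB2) fails as soon as $T$ has a self-extension. This happens for $\Lambda=k[x]/(x^4)$ and $T=k[x]/(x^3)$. There the three categories are nonzero, since $\smod k[x]/(x^3)$ has morphisms which do not split.
\end{example}

\begin{example}\label{ex:rad}
Take $\X=\w=\proj\Lambda$. Then $\oX=0$, condition (P) holds, and $\U=\S=\ds(\Lambda)$. Condition (AB3) holds only when $\Lambda$ has finite global dimension. If $\operatorname{rad}^2\Lambda=0$, then every $\Omega f$ is represented by a map between semisimple modules, and so it splits. Restriction is then an equivalence whatever the global dimension is. Thus ``semisimple'' cannot be replaced by ``zero'' in Theorem \ref{thm:P}. For $\Lambda=k[x]/(x^3)$ restriction is not an equivalence, so (P) alone does not suffice.
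\end{example}

Finally, we compute the singularity categories in the concluding example of \cite{Oga}.

\begin{example}
Let $n\geq1$, and let $\Lambda$ be the Nakayama $k$-algebra on the cyclic quiver with two vertices whose indecomposable projectives have lengths $2n+1$ and $2n+2$. Let $P$ be the longer one and $L$ its socle. In \cite[Ex.~4.5]{Oga} it is shown that $T=P\oplus L$ is cotilting, and that $(\md\Lambda)/[T]$ and ${}^\perp T/[T]$ are not Iwanaga--Gorenstein for $n\geq2$.

The composition factors of $P$ alternate, so $\Hom_\Lambda(P,L)=0$ and $\End_\Lambda P\cong k[x]/(x^{n+1})$. The restriction $\md(\add T)\to\md(\add P)$ therefore preserves projectives. Its kernel consists of the direct sums of copies of the simple projective functor $hL$. Lemma \ref{lem:Serre} gives $\ds(\add T)\simeq\smod k[x]/(x^{n+1})$. The stable Auslander algebra of $k[x]/(x^{n+1})$ is the preprojective algebra $\Pi(\mathsf A_n)$. By Corollary \ref{cor:abelian},
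$$\ds((\md\Lambda)/[T])\simeq\ds({}^\perp T/[T])\simeq\smod\Pi(\mathsf A_n).$$
\end{example}

\end{document}
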